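\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}

\title{Unavoidable Kneser obstructions in graphs and recurrence}
\author{Claude}
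\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\v{r}\'i\v{z} used Kneser graphs to build a Cayley graph on $\ZZ$ that has infinite chromatic number and an independent set of positive density. We show that, for graphs, this gap between coloring and density cannot be avoided:
\[
\chi(G)=\infty\quad\Longrightarrow\quad
\text{some subgraph $G'\subseteq G$ has $\chi(G')=\infty$ and $\chi_f(G')<\infty$.}
\]
Here $\chi_f$ is the fractional chromatic number. If $\chi_f(G)=\infty$, one can even require $\chi_f(G')\le2+\eps$.

The result follows from a universality theorem. For every finite graph $T$, every graph whose fractional chromatic number is at least a fixed power of $|V(T)|$ has a subgraph that maps homomorphically to $T$ and has the same chromatic number as $T$. The proof is a container argument in which the fingerprint has bounded chromatic number, and it makes no assumption on degrees. As an application, every van der Corput set inside the difference set of a lacunary sequence has a subset that is topologically but not measurably recurrent. This extends a theorem of Griesmer.
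\end{abstract}

\section{Introduction}

A graph can need many colors for a simple reason, namely that all its independent sets are small. It can also need many colors although its independent sets are large, as Kneser graphs do. Graphs of the second kind are usually obtained by special constructions. This paper shows that they occur inside every graph of infinite chromatic number.

The distinction is central in recurrence theory. For $S\subseteq\NN$, let $\Cay(\ZZ,S)$ be the graph on $\ZZ$ in which $x$ and $y$ are adjacent when $|x-y|\in S$. The set $S$ is \emph{topologically recurrent} if this graph has infinite chromatic number. It is \emph{measurably recurrent} if the graph has no independent set of positive upper Banach density. The second property implies the first. Bergelson, Furstenberg and Ruzsa asked about the converse, and K\v{r}\'i\v{z}~\cite{kriz} disproved it. Griesmer later found counterexamples inside every infinite difference set.

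\begin{theorem}[\cite{kriz,griesmer}]\label{thm:griesmer}
For every infinite $E\subseteq\NN$, some subset of $(E-E)\cap\NN$ is topologically recurrent but not measurably recurrent.
\end{theorem}

The same gap underlies the recent classification, by Liu, Wu, Yang and Zhang~\cite{LWYZ}, of the linear equations with vanishing chromatic threshold. They place a generalized Kneser graph inside the Cayley graph of a dense solution-free set, and they announce an extension of K\v{r}\'i\v{z}'s theorem to all countably infinite abelian groups. In each of these results the host is rich enough for a Kneser-type graph to be embedded in it. We ask what happens when the host is prescribed in advance and may be very sparse.

\subsection{K\v{r}\'i\v{z} meets Erd\H{o}s and Hajnal}

For a general graph the role of density is played by the fractional chromatic number $\chi_f$. A finite graph has $\chi_f\le C$ if and only if, for every weighting of its vertices, some independent set carries at least a $1/C$ share of the weight. For an infinite graph, $\chi_f$ is the supremum over finite subgraphs. In particular, $S$ is measurably recurrent exactly when $\chi_f(\Cay(\ZZ,S))=\infty$. Our first result says that K\v{r}\'i\v{z}'s phenomenon occurs in every host.

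\begin{theorem}\label{thm:hereditary}
Every graph $G$ with $\chi(G)=\infty$ has a subgraph $G'$ with $\chi(G')=\infty$ and $\chi_f(G')<\infty$. If $\chi_f(G)=\infty$, then for every $\eps>0$ one can take $\chi_f(G')\le 2+\eps$.
\end{theorem}

The constant $2$ is optimal, since $\chi_f\le2$ forces a graph to be bipartite. Applied to a disjoint union, the theorem also shows that if $\chi$ is bounded by a function of $\chi_f$ on a class of finite graphs closed under subgraphs, then $\chi$ is bounded on that class.

Theorem~\ref{thm:hereditary} belongs to a line of questions started by Erd\H{o}s and Hajnal~\cite{erdos}: which sparseness properties can be imposed on a subgraph while its chromatic number stays large? R\"odl~\cite{rodl} showed that triangles can be excluded, and Mohar and Wu~\cite{MW2} proved the fractional analogue. Steiner~\cite{steiner} recently extended both results to all short odd cycles. On the other hand, Kohlmeyer and Kruer showed that $4$-cycles cannot always be excluded; see~\cite{NW}. The positive results concern finitely many forbidden subgraphs. A bound on $\chi_f$ is a global condition, and no lower bound on the girth implies it.

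We prove a statement that covers all conditions expressible by homomorphisms. Write $G\to H$ if there is a homomorphism from $G$ to $H$.

\begin{theorem}\label{thm:main}
Let $T$ be a graph on $k$ vertices, let $h\ge k$, and let $0<\eta\le1$. Every finite graph $G$ with
\[
\chi_f(G)\ge128\,k^7h^2\eta^{-2}\ln(8k^4h/\eta)
\]
has a spanning subgraph $G'$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G'\to T$.
\item For every graph $H$ on at most $h$ vertices, $G'\to H$ if and only if $T\to H$. In particular, $\chi(G')=\chi(T)$.
\item $\chi_f(T)-\eta\le\chi_f(G')\le\chi_f(T)$.
\end{enumerate}
\end{theorem}

Thus, as far as colorings with boundedly many colors can tell, a graph of large fractional chromatic number contains a copy of every small graph. This yields a complete classification among homomorphism-closed properties.

\begin{corollary}\label{cor:classes}
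Let $\mathcal C$ be a class of finite graphs such that $G'\to T$ and $T\in\mathcal C$ imply $G'\in\mathcal C$. The following two statements are equivalent.
\begin{itemize}
\item[(a)] For every $t$, every graph of sufficiently large fractional chromatic number has a subgraph in $\mathcal C$ of chromatic number at least $t$.
\item[(b)] The graphs in $\mathcal C$ have unbounded chromatic number.
\end{itemize}
\end{corollary}

\subsection{Applications to recurrence}

In $\ZZ$ one would like the subgraph to be a Cayley graph again. This leads to the hereditary form of the question of Bergelson, Furstenberg and Ruzsa: does every measurably recurrent set have a subset that is topologically but not measurably recurrent? We do not settle this in general. We answer it when the recurrence is already visible on a lacunary set of vertices.

A set $E=\{e_1<e_2<\cdots\}\subseteq\NN$ is \emph{$Q$-lacunary} if $e_{i+1}\ge Qe_i$ for all $i$, and \emph{lacunary} if this holds for some $Q>1$. A set $S\subseteq\NN$ is a \emph{van der Corput set} if every finite positive measure $\sigma$ on $\TT=\RR/\ZZ$ whose Fourier transform vanishes on $S$ satisfies $\sigma(\{0\})=0$. Such sets are measurably recurrent, and they include $(E-E)\cap\NN$ for every infinite $E$~\cite{KMF}.

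\begin{theorem}\label{thm:recurrence}
Let $E\subseteq\NN$ be lacunary and let $S\subseteq\NN$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The subgraph of $\Cay(\ZZ,S)$ induced on $E$ has infinite fractional chromatic number.
\item $S$ is a van der Corput set contained in $E-E$.
\end{enumerate}
Then for every $\eps>0$ there are a topologically recurrent set $S'\subseteq S$ and a set $A\subseteq\ZZ$ of density at least $\frac12-\eps$ with $(A-A)\cap S'=\varnothing$.
\end{theorem}

Every infinite subset of $\NN$ has an infinite lacunary subset. So Theorem~\ref{thm:griesmer} is the case of (i) in which the induced graph is complete. In Theorem~\ref{thm:recurrence} that graph may have arbitrarily large girth.

\subsection{Earlier work and the method}

\paragraph{Comparison with known arguments.}
The conclusion of Theorem~\ref{thm:main} resembles the sparse incomparability lemma of Ne\v{s}et\v{r}il and Zhu~\cite{NZ}. That lemma produces a graph of large girth with properties (i) and (ii), but it builds this graph from scratch. Steiner~\cite{steiner} does work inside a given host. He covers the edges of $K_N$ by $o(\log N)$ graphs of large odd girth and pulls them back along an $N$-coloring of the host. This cannot give Theorem~\ref{thm:hereditary}: as $\chi_f$ is submultiplicative under unions, at least $\log_C N$ graphs with $\chi_f\le C$ are needed to cover $K_N$. Proposition~\ref{prop:barrier} below shows that pulling back along a given coloring can fail altogether.

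Our proof borrows two known ideas. One is the fingerprint method of Kleitman and Winston~\cite{KW}, combined with random choices at the vertices as in the list-coloring argument of Saxton and Thomason~\cite{ST}. The other is the device, used by Mohar and Wu~\cite{MW1}, of sorting the vertices by weight and counting within initial segments.

\paragraph{Outline of the proof.}
Give each vertex of $G$ an independent random label from $V(T)$, and keep the edges whose labels are adjacent in $T$. The resulting subgraph maps to $T$. The difficulty is that a coloring of it may depend on all the labels, and there are too many colorings for a direct union bound.

\smallskip\noindent\textit{Step 1: a fingerprint of bounded chromatic number.}
Suppose that the subgraph has a coloring with fewer than $\chi(T)$ colors. We scan the vertices and record the labels and colors of some of them. The record confines the label of each unrecorded vertex to a proper subset of $V(T)$. The key point is that the recorded vertices induce a graph of bounded chromatic number \emph{in $G$ itself}. When $\chi_f(G)$ is large, they therefore have small weight.

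\smallskip\noindent\textit{Step 2: a union bound at all scales.}
A short record cannot predict many independent labels. However, a set of small weight may have many vertices, so one union bound is not enough. We bound the number of correct predictions in every initial segment at once, and then sum by parts.

\smallskip\noindent\textit{Step 3: from labels to characters.}
On a sufficiently lacunary set, any labeling can be approximated by a homomorphism from $\ZZ$ to a torus. When $T$ is a Kneser graph, the differences along the surviving edges then land in a Hamming ball. As in K\v{r}\'i\v{z}'s work, a product of majority functions gives a dense independent set.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} lists the standard tools. Section~\ref{sec:fingerprint} contains the fingerprint lemma, and Section~\ref{sec:main} deduces the results on graphs. Theorem~\ref{thm:recurrence} is proved in Section~\ref{sec:recurrence}. Section~\ref{sec:conclude} discusses what remains open.

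\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and $[n]=\{1,\dots,n\}$. For $x\in\TT$, we write $\|x\|$ for the distance from $x$ to $0$.

\subsection{Weighted graphs}

A \emph{weighting} of a finite graph $G$ is a probability measure $w$ on $V(G)$. For a graph $H$, put
\[
\rho_H(G,w)\coloneqq\max\{w(X):X\subseteq V(G),\ G[X]\to H\}.
\]
When $H$ is a single vertex, this is the largest weight of an independent set, which we denote by $\alpha(G,w)$. The following facts can be found in~\cite{SU}, or follow directly from the first one.

\begin{fact}\label{fact:frac}
Let $G$ be a finite graph.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\chi_f(G)=\max_w1/\alpha(G,w)$, where $w$ ranges over all weightings.
\item If $\chi_f(G)\le C$, then there is a random independent set that contains each vertex with probability exactly $1/C$.
\item If $G\to H$, then $\chi_f(G)\le\chi_f(H)$.
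\item If $V(G)=X\cup Y$, then $\chi_f(G)\le\chi_f(G[X])+\chi_f(G[Y])$. For a disjoint union of graphs, $\chi_f$ is the maximum over the parts.
\end{enumerate}
\end{fact}

The Kneser graph $\KN(d,m)$ has the $m$-subsets of $[d]$ as vertices, and two of them are adjacent when they are disjoint. The sets containing a given point form an independent set, so $\chi_f(\KN(d,m))\le d/m$.

\begin{theorem}[Lov\'asz~\cite{lovasz}]\label{thm:lovasz}
For all $m,j\ge1$ we have $\chi(\KN(2m+j,m))=j+2$.
\end{theorem}

\subsection{Probability}

\begin{lemma}[Hoeffding~\cite{hoeffding}]\label{lem:hoeffding}
Let $Y$ be a sum of independent random variables, of which the $i$-th takes values in $[0,a_i]$. For $z\ge0$, each of the events $Y\ge\EE Y+z$ and $Y\le\EE Y-z$ has probability at most $\exp(-2z^2/\sum_ia_i^2)$.
\end{lemma}

\subsection{Lacunary sets}

We need two classical interpolation results. The first has a short proof.

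\begin{lemma}\label{lem:interpolate}
Let $Q\ge2$, let $\{n_1<n_2<\cdots\}$ be $Q$-lacunary, and let $t_1,t_2,\ldots\in\TT$. Then there is a real number $\beta$ with $|\beta|\le1/n_1$ and $\|n_i\beta-t_i\|\le1/Q$ for all $i$.
\end{lemma}

\begin{proof}
Put $\beta_0=0$. Choose $\beta_i$ with $n_i\beta_i\equiv t_i\pmod1$ and $|\beta_i-\beta_{i-1}|\le1/(2n_i)$. The limit $\beta$ satisfies $|\beta-\beta_i|\le\sum_{l>i}1/(2n_l)\le1/n_{i+1}$ for every $i\ge0$. Both claims follow.
\end{proof}

\begin{theorem}[Strzelecki~\cite{strzelecki}]\label{thm:I0}
Every bounded function on a lacunary set extends to a uniformly almost periodic function on $\ZZ$.
\end{theorem}

\section{Fingerprints of bounded chromatic number}\label{sec:fingerprint}

Throughout this section, fix finite graphs $G$, $T$ and $H$, and an ordering $v_1,\dots,v_n$ of $V(G)$. A \emph{labeling} is a map $\varphi\colon V(G)\to V(T)$. Let $G_\varphi$ be the spanning subgraph of $G$ formed by the edges $uv$ with $\varphi(u)\varphi(v)\in E(T)$. Then $\varphi$ is a homomorphism from $G_\varphi$ to $T$.

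Call the elements of $\Omega\coloneqq V(T)\times V(H)$ \emph{states}. Two states $(a,i)$ and $(b,j)$ \emph{conflict} if $ab\in E(T)$ and $ij\notin E(H)$. This relation is symmetric. A map $f\colon X\to V(H)$ is a homomorphism from $G_\varphi[X]$ to $H$ exactly when $(\varphi(u),f(u))$ and $(\varphi(v),f(v))$ do not conflict for any edge $uv$ of $G[X]$.

\begin{definition}
A \emph{record} is a sequence $r=(r_1,\dots,r_t)\in(\Omega\cup\{*\})^t$ with $t\le n$. Its \emph{fingerprint} is $F(r)\coloneqq\{v_s:r_s\ne*\}$. Given $r_1,\dots,r_{s-1}$, we make the following definitions.
\begin{itemize}
\item A state is \emph{available at $v_s$} if it conflicts with no $r_q$ such that $q<s$, $r_q\neq *$ and $v_qv_s\in E(G)$.
\item A state is \emph{free at $v_s$} if it is available at $v_s$ and conflicts with no state available at $v_s$.
\item $U_s(r)$ is the set of $a\in V(T)$ such that some state $(a,i)$ is free at $v_s$.
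\end{itemize}
\end{definition}

The set $U_s(r)$ depends only on the first $s-1$ entries of $r$. In particular, it is defined without reference to any labeling. We think of it as a prediction for the label of $v_s$. The first lemma says that this prediction is restrictive.

\begin{lemma}\label{lem:prediction}
For every record $r$ and every $s$ up to its length, $T[U_s(r)]\to H$.
\end{lemma}

\begin{proof}
For each $a\in U_s(r)$ choose a free state $(a,i_a)$. No two free states conflict. Hence $ab\in E(T)$ implies $i_ai_b\in E(H)$.
\end{proof}

The second lemma says that the predictions can be made correct outside a set of bounded chromatic number.

\begin{lemma}\label{lem:fingerprint}
Let $\varphi$ be a labeling, and let $X\subseteq V(G)$ satisfy $G_\varphi[X]\to H$. Then there is a record $r$ of length $n$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\varphi(v_s)\in U_s(r)$ for every $v_s\in X\setminus F(r)$;
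\item $\chi(G[F(r)])\le|\Omega|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a homomorphism $f\colon G_\varphi[X]\to H$, and write $x_s=(\varphi(v_s),f(v_s))$ for $v_s\in X$. Define $r_1,\dots,r_n$ in turn by
\[
r_s\coloneqq\begin{cases}
x_s&\text{if $v_s\in X$ and $x_s$ is not free at $v_s$,}\\
*&\text{otherwise.}
\end{cases}
\]
If $v_s\in X\setminus F(r)$, then $x_s$ is free at $v_s$. This gives (1).

Now let $v_s\in F(r)$. Since $f$ is a homomorphism, $x_s$ is available at $v_s$. It is not free, so we may choose a state $y_s$ that is available at $v_s$ and conflicts with $x_s$.

We claim that $v_s\mapsto y_s$ is a proper coloring of $G[F(r)]$. Suppose that $v_q,v_s\in F(r)$ are adjacent in $G$, with $q<s$. The state $y_q$ conflicts with $r_q=x_q$, so it is not available at $v_s$. The state $y_s$ is available at $v_s$. Hence $y_q\ne y_s$, which gives (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

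We first show that a random labeling transfers all the quantities $\rho_H$ from $T$ to $G$. The results on graphs then follow by choosing the weights.

\subsection{Random labelings}

\begin{theorem}\label{thm:weighted}
Let $T$ be a graph on $k$ vertices with a weighting $\pi$, let $h\ge1$, and let $0<\eps\le\frac12$. Let $G$ be a finite graph with a weighting $w$ such that
\[
\frac1{\alpha(G,w)}\ge\frac{8kh^2}{\eps^2}\ln\frac{2kh}{\eps}.
\]
Choose the labels $\varphi(v)$ independently according to $\pi$. Then, with probability at least $\frac12$, every graph $H$ on at most $h$ vertices satisfies
\[
|\rho_H(G_\varphi,w)-\rho_H(T,\pi)|\le\eps.
\]
\end{theorem}

\begin{proof}
Write $\alpha=\alpha(G,w)$. Order the vertices so that their weights $w_s=w(v_s)$ satisfy $w_1\ge\dots\ge w_n$, and put $w_{n+1}=0$. A single vertex is an independent set, so $w_1\le\alpha$. Set
\[
\ell\coloneqq\ln\frac{2kh}\eps,\qquad
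\theta\coloneqq\frac{\eps^2}{4kh},\qquad
b\coloneqq h^2+\ln\frac{16}{\eps^2}.
\]
Then $\ell>1$, $\ln(1/\theta)\le2\ell$ and $b\le5h^2\ell$.

\smallskip\noindent\textbf{Lower bound.}
Let $U\subseteq V(T)$. The random variable $w(\varphi^{-1}(U))$ has mean $\pi(U)$, and $\sum_sw_s^2\le\alpha$. By Lemma~\ref{lem:hoeffding}, the probability that $w(\varphi^{-1}(U))<\pi(U)-\eps$ for some $U$ is at most
\[
2^k\exp(-2\eps^2/\alpha)\le2^ke^{-16k}<\tfrac14.
\]
We have $G_\varphi[\varphi^{-1}(U)]\to T[U]$. So outside this event, $\rho_H(G_\varphi,w)\ge\rho_H(T,\pi)-\eps$ for every $H$.

\smallskip\noindent\textbf{Upper bound.}
Fix $H$ on at most $h$ vertices, and write $\rho=\rho_H(T,\pi)$. For a record $r$ of length $t$, let
\[
N(r)\coloneqq|\{s\le t:\varphi(v_s)\in U_s(r)\}|
\]
be the number of correct predictions.

\begin{claim}\label{cl:prefix}
With probability at least $1-\frac14e^{-h^2}$, every $t\in[n]$ and every record $r$ of length $t$ satisfy
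\begin{equation}\label{eq:prefix}
N(r)\le\Bigl(\rho+\frac\eps2\Bigr)t+\frac{|F(r)|\ln(1/\theta)+b}{2\eps}.
\end{equation}
\end{claim}

\begin{poc}
Fix $r$. The sets $U_s(r)$ are then deterministic, and $\pi(U_s(r))\le\rho$ by Lemma~\ref{lem:prediction}. So $N(r)$ is a sum of $t$ independent indicators with total mean at most $\rho t$. Let $z$ denote the last term of \eqref{eq:prefix}. By Lemma~\ref{lem:hoeffding}, the probability that \eqref{eq:prefix} fails for this $r$ is at most
\[
\exp\Bigl(-\frac{2(\eps t/2+z)^2}{t}\Bigr)\le\exp\Bigl(-\frac{\eps^2t}2-2\eps z\Bigr)=e^{-\eps^2t/2}\,\theta^{|F(r)|}\,e^{-b}.
\]
The sum of $\theta^{|F(r)|}$ over all records of length $t$ is $(1+\theta|\Omega|)^t\le e^{\eps^2t/4}$. Hence the total failure probability is at most
\[
e^{-b}\sum_{t\ge1}e^{-\eps^2t/4}\le\frac{4e^{-b}}{\eps^2}=\frac14e^{-h^2}.\qedhere
\]
\end{poc}

Up to isomorphism there are at most $2^{h^2}$ graphs on at most $h$ vertices. So with probability at least $\frac34$, the conclusion of Claim~\ref{cl:prefix} holds for all of them. Assume that it does.

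Let $X$ satisfy $G_\varphi[X]\to H$. Take the record $r$ given by Lemma~\ref{lem:fingerprint}, and put $F=F(r)$ and $V_t=\{v_1,\dots,v_t\}$. Every vertex of $X\cap V_t$ either lies in $F$ or has a correctly predicted label. Applying \eqref{eq:prefix} to the first $t$ entries of $r$ therefore gives
\[
|X\cap V_t|\le\Bigl(\rho+\frac\eps2\Bigr)t+\Bigl(1+\frac\ell\eps\Bigr)|F\cap V_t|+\frac b{2\eps}.
\]
Multiply this by $w_t-w_{t+1}\ge0$ and sum over $t\in[n]$. Every set $Y$ satisfies $\sum_t(w_t-w_{t+1})|Y\cap V_t|=w(Y)$, so we obtain
\[
w(X)\le\rho+\frac\eps2+\Bigl(1+\frac\ell\eps\Bigr)w(F)+\frac{b\,w_1}{2\eps}.
\]
By Lemma~\ref{lem:fingerprint}(2), $F$ is a union of at most $kh$ independent sets of $G$. Thus $w(F)\le kh\alpha$. Since $\ell/\eps\ge2$, the last two terms add up to at most
\[
\frac{3kh\ell\alpha}{2\eps}+\frac{5h^2\ell\alpha}{2\eps}\le\frac{4kh^2\ell\alpha}{\eps}\le\frac\eps2.
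\]
Hence $\rho_H(G_\varphi,w)\le\rho+\eps$. The lower and upper bounds hold together with probability at least $\frac12$.
\end{proof}

\subsection{Choosing the weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:frac}(1), there are weightings $w$ of $G$ and $\pi_0$ of $T$ with $\alpha(G,w)=1/\chi_f(G)$ and $\alpha(T,\pi_0)=1/\chi_f(T)$. Put
\[
\gamma\coloneqq\frac{\eta}{2k^2},\qquad
\eps\coloneqq\frac{\gamma}{2k}=\frac{\eta}{4k^3},\qquad
\pi(a)\coloneqq(1-\gamma)\pi_0(a)+\frac\gamma k.
\]
The assumption on $\chi_f(G)$ is exactly the hypothesis of Theorem~\ref{thm:weighted}. Fix a labeling $\varphi$ satisfying its conclusion, and let $G'=G_\varphi$. Then (i) holds.

If $T\to H$, then $G'\to H$ by composition. Suppose instead that $T\not\to H$, where $H$ has at most $h$ vertices. Every vertex of $T$ has weight at least $\gamma/k$, so $\rho_H(T,\pi)\le1-\gamma/k$. It follows that $\rho_H(G',w)\le1-\gamma/(2k)<1$, and so $G'\not\to H$. Taking $H$ complete gives $\chi(G')=\chi(T)$. This proves (ii).

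For (iii), write $x=\chi_f(T)\le k$. The upper bound follows from (i). For the lower bound, we have $\alpha(G',w)\le\alpha(T,\pi)+\eps\le1/x+2\gamma$. Therefore
\[
\chi_f(G')\ge\frac{x}{1+2\gamma x}\ge x-2\gamma x^2\ge x-\eta.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:hereditary} and Corollary~\ref{cor:classes}}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
If $\chi_f(G)<\infty$, take $G'=G$. Suppose that $\chi_f(G)=\infty$. For $j\ge1$ let $T_j=\KN(2m_j+j,m_j)$, where $m_j\ge j/\eps$. Then $\chi_f(T_j)\le2+\eps$, and $\chi(T_j)=j+2$ by Theorem~\ref{thm:lovasz}.

By Fact~\ref{fact:frac}(4), $\chi_f$ stays infinite when finitely many vertices are deleted. So $G$ has pairwise vertex-disjoint finite subgraphs $G_1,G_2,\dots$ whose fractional chromatic numbers grow as quickly as we wish. Theorem~\ref{thm:main} then gives subgraphs $G_j'\subseteq G_j$ with $G_j'\to T_j$ and $\chi(G_j')=j+2$. Their disjoint union $G'$ has $\chi(G')=\infty$ and $\chi_f(G')\le2+\eps$.
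\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Applying (a) to large complete graphs gives (b). For the converse, choose $T\in\mathcal C$ with $\chi(T)\ge t$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:recurrence}}\label{sec:recurrence}

Let $G$ be the subgraph of $\Cay(\ZZ,S)$ induced on $E$. For every $Q$, the set $E$ can be partitioned into finitely many $Q$-lacunary sets, by sorting its elements according to their index modulo a large integer. We first show that (ii) implies (i), and then construct $S'$ and $A$ under (i).

\subsection{Van der Corput sets}

\begin{lemma}\label{lem:vdc}
If $S\subseteq E-E$ and $\chi_f(G)<\infty$, then $S$ is not a van der Corput set.
\end{lemma}

\begin{proof}
If finitely many sets fail to be van der Corput, then so does their union. Indeed, the convolution of the witnessing measures has an atom at $0$, and its Fourier transform vanishes on each of the sets. Partition $E$ into $3$-lacunary sets $E_1,\dots,E_p$. It suffices to treat each set $S_{ij}\coloneqq S\cap(E_i-E_j)$ separately.

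\smallskip\noindent\textbf{Case 1. $i\ne j$.}
By Theorem~\ref{thm:I0}, some uniformly almost periodic function $u$ equals $0$ on $E_i$ and $1$ on $E_j$. The translates of $u$ form a totally bounded set in the supremum norm. So $\ZZ$ has a finite coloring such that $\sup_z|u(z+x)-u(z+y)|<1$ whenever $x$ and $y$ have the same color. Such $x$ and $y$ cannot differ by an element of $E_i-E_j$. Thus $S_{ij}$ is not topologically recurrent. It is therefore not measurably recurrent, and hence not van der Corput.

\smallskip\noindent\textbf{Case 2. $i=j$.}
Let $C=\chi_f(G)$, and let $B\subseteq E_i$ be finite. By Fact~\ref{fact:frac}(2), $G[B]$ has a random independent set $I$ that contains each vertex with probability $1/C$. Put $z_e=\mathbf 1_I(e)-1/C$. Then $|z_e|\le1$, and $\EE[z_ez_{e'}]=-1/C^2$ for every edge $ee'$ of $G[B]$. Consider the averaged Riesz product
\[
d\sigma_B(x)\coloneqq\EE\prod_{e\in B}\bigl(1+z_e\cos2\pi ex\bigr)\,dx.
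\]
Since $B$ is $3$-lacunary, the sums of its elements with coefficients in $\{-1,0,1\}$ are distinct. So $\sigma_B$ is a probability measure, and $\widehat{\sigma_B}(e-e')=\EE[z_ez_{e'}]/4$ for distinct $e,e'\in B$. In particular, $\widehat{\sigma_B}=-1/(4C^2)$ on $S\cap(B-B)$.

Let $\sigma$ be a weak limit point of $\sigma_B$ as $B$ increases to $E_i$. The measure $\sigma+\delta_0/(4C^2)$ has an atom at $0$, and its Fourier transform vanishes on $S_{ii}$.
\end{proof}

\subsection{Construction of the two sets}

By Lemma~\ref{lem:vdc}, we may assume that $\chi_f(G)=\infty$.

\smallskip\noindent\textbf{Parameters.}
For $j\ge1$ we choose an integer $m_j$, put $d_j=2m_j+j$, and define
\[
g_j\colon\TT^{d_j}\to\RR,\qquad g_j(y)\coloneqq\sum_{i=1}^{d_j}\cos2\pi y_i.
\]
By the central limit theorem, we can take $m_1<m_2<\cdots$ so large that a uniformly random $y$ satisfies
\begin{equation}\label{eq:clt}
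\PP\bigl(|g_j(y)|\le2j+1\bigr)\le\eps2^{-j}.
\end{equation}
Put $T_j=\KN(d_j,m_j)$ and $Q_j=13d_j$.

\smallskip\noindent\textbf{Infinite chromatic number.}
For each $j$, Fact~\ref{fact:frac}(4) shows that some $Q_j$-lacunary subset of $E$ induces a graph with $\chi_f=\infty$. This remains true after finitely many elements are removed. So we can choose finite sets $B_1,B_2,\ldots\subseteq E$ in turn such that
\begin{itemize}
\item $B_j$ is $Q_j$-lacunary, and $\min B_j\ge Q_j\max B_{j-1}$ if $j\ge2$;
\item $G[B_j]$ satisfies the hypothesis of Theorem~\ref{thm:main} with $T=T_j$, $h=|V(T_j)|$ and $\eta=1$.
\end{itemize}
We obtain a spanning subgraph $G_j$ of $G[B_j]$ with $\chi(G_j)=j+2$, together with a homomorphism $\varphi_j\colon G_j\to T_j$. Define
\[
S_j\coloneqq\{|e-e'|:ee'\in E(G_j)\},\qquad S'\coloneqq\bigcup_{j\ge1}S_j\subseteq S.
\]
The graph $\Cay(\ZZ,S')$ contains every $G_j$. Hence $S'$ is topologically recurrent.

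\smallskip\noindent\textbf{Turning labels into characters.}
The set $B_j\cup B_{j+1}\cup\cdots$ is $Q_j$-lacunary. For each $i\in[d_j]$, apply Lemma~\ref{lem:interpolate} to this set. Use the target $\frac12$ at those $e\in B_j$ with $i\in\varphi_j(e)$, and the target $0$ at all other elements. Collect the resulting real numbers into a vector $\beta_j\in\RR^{d_j}$.

\begin{claim}\label{cl:flip}
For all $j$ and all $y\in\TT^{d_j}$,
\begin{align*}
|g_j(y+s\beta_j)+g_j(y)|&\le2j+1&&\text{if }s\in S_j,\\
|g_j(y+s\beta_j)-g_j(y)|&\le1&&\text{if }s\in S_l\text{ with }l\ne j.
\end{align*}
\end{claim}

\begin{poc}
Moving each coordinate by at most $2/Q_j$ changes $g_j$ by at most $4\pi d_j/Q_j<1$.

Let $e\in B_l$ with $l\ne j$. Then every coordinate of $e\beta_j$ is within $1/Q_j$ of $0$ in $\TT$. For $l>j$ this holds by the choice of targets. For $l<j$ it holds because every coordinate of $\beta_j$ has absolute value at most $1/\min B_j\le1/(Q_je)$. The second inequality follows.

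Now let $s=e-e'$ with $ee'\in E(G_j)$. The sets $\varphi_j(e)$ and $\varphi_j(e')$ are disjoint, and their union misses exactly $j$ points of $[d_j]$. Let $\tau\in\TT^{d_j}$ equal $\frac12$ on this union and $0$ elsewhere. Adding $\tau$ reverses the sign of all but $j$ of the cosines, so $|g_j(y+\tau)+g_j(y)|\le2j$. Each coordinate of $s\beta_j$ is within $2/Q_j$ of the corresponding coordinate of $\tau$. This gives the first inequality.
\end{poc}

\noindent\textbf{A dense independent set.}
Choose independent uniform points $y_j\in\TT^{d_j}$. For $J\ge1$, define the random set
\[
A_J\coloneqq\Bigl\{x\in\ZZ:\ |g_j(y_j+x\beta_j)|>2j+1\text{ for all }j\le J,\ \text{ and }\ \prod_{j\le J}g_j(y_j+x\beta_j)>0\Bigr\}.
\]
Let $x\in A_J$ and $s\in S_l$ with $l\le J$. By Claim~\ref{cl:flip}, replacing $x$ by $x+s$ reverses the sign of the $l$-th factor and preserves the signs of the others. So $x+s\notin A_J$.

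The law of $A_J$ is invariant under translation. The variables $g_j(y_j)$ are independent and symmetric about $0$, so \eqref{eq:clt} gives $\PP(0\in A_J)\ge\frac12(1-\eps)$.

Let $\mu$ be a weak limit point of the laws of $A_J$ on $\{0,1\}^{\ZZ}$. Then $\mu$ is translation-invariant, and the event $\{0\in A\}$ has $\mu$-measure at least $\frac12-\eps$. For every $x\in\ZZ$ and $s\in S'$, the event $\{x,x+s\in A\}$ has $\mu$-measure zero. By the pointwise ergodic theorem, $\mu$-almost every $A$ has a density, and the mean of this density is at least $\frac12-\eps$. Hence some $A$ of density at least $\frac12-\eps$ satisfies $(A-A)\cap S'=\varnothing$. This proves Theorem~\ref{thm:recurrence}.\qed

\section{Concluding remarks}\label{sec:conclude}

Two gaps remain. The first is arithmetic. We used lacunarity to realize arbitrary labelings by characters. On a general subset of $\ZZ$ there are far fewer characters than labelings, and the union bound of Claim~\ref{cl:prefix} is no longer available.

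\begin{problem}
Does every measurably recurrent subset of $\NN$ have a subset that is topologically but not measurably recurrent?
\end{problem}

The second gap concerns the hypothesis of Theorem~\ref{thm:main}. A positive answer to the next problem would give the bound $2+\eps$ in Theorem~\ref{thm:hereditary} for every host.

\begin{problem}\label{prob:chi}
Fix a graph $T$. Does every graph of sufficiently large chromatic number have a subgraph $G'$ with $G'\to T$ and $\chi(G')=\chi(T)$?
\end{problem}

\paragraph{Line digraphs.}
The answer is positive for a standard family that Theorem~\ref{thm:main} does not reach. For a finite loopless digraph $D$, let $L(D)$ be the graph on the arcs of $D$ in which $(u,v)$ is adjacent to every arc $(v,v')$. These graphs include the shift graphs. They satisfy $\chi_f\le4$, because the arcs leaving a uniformly random vertex set form an independent set.

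\begin{proposition}
For every graph $T$, if $\chi(L(D))$ is sufficiently large, then $L(D)$ has a subgraph $G'$ with $G'\to T$ and $\chi(G')=\chi(T)$.
\end{proposition}

\begin{proof}
Let $k=|V(T)|$ and $c=\chi(T)-1$. We may assume that $c\ge1$. Put $N=\chi(D)$. Coloring each arc by its tail shows that $N\ge\chi(L(D))$. Color $D$ properly by binary strings of length $p=\lceil\log_2N\rceil$. For an arc $e$, let $\iota(e)\in[p]$ be a position at which the colors of its ends differ.

Let $m=\lceil k\ln(pk^2)\rceil$, and choose independent uniformly random maps $\psi_1,\dots,\psi_m\colon[p]\to V(T)$. Say that $i\in[p]$ \emph{avoids} $a\in V(T)^m$ if $\psi_j(i)\ne a_j$ for all $j$. For fixed $a$ these events are independent, and each has probability at most $1/(pk^2)$. So the probability that at least $m$ positions avoid $a$ is at most $k^{-2m}$. By a union bound, we can fix the maps so that every $a$ is avoided by fewer than $m$ positions.

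Label the arcs by $\varphi_j=\psi_j\circ\iota$, and suppose that every $L(D)_{\varphi_j}$ has a proper $c$-coloring $f_j$. For a vertex $v$ of $D$, let $\Sigma_j(v)$ be the set of pairs $(\varphi_j(e),f_j(e))$ over all arcs $e$ leaving $v$. Partition $V(D)$ into at most $2^{kcm}$ parts according to $(\Sigma_1(v),\dots,\Sigma_m(v))$.

Fix a part $P$ and an index $j$. Suppose that for every $x\in V(T)$ some arc $e_x$ inside $P$ has $\varphi_j(e_x)=x$. Let $xy\in E(T)$. Since $\Sigma_j$ is constant on $P$, some arc leaving the head of $e_x$ has the same label and color as $e_y$. Hence $f_j(e_x)\ne f_j(e_y)$. So $x\mapsto f_j(e_x)$ is a proper $c$-coloring of $T$, which is impossible.

Thus, for each $j$, some label $a_j$ is not taken by $\varphi_j$ on the arcs inside $P$. Consequently $\iota$ takes fewer than $m$ values on these arcs, and $D[P]$ is $2^m$-colorable. We conclude that $N\le2^{(kc+1)m}=(\log N)^{O_T(1)}$, which is false for large $N$. So one of the graphs $L(D)_{\varphi_j}$ is the required subgraph.
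\end{proof}

\paragraph{Labels that are constant on color classes.}
One might try to solve Problem~\ref{prob:chi} by labeling the classes of an optimal coloring, as in~\cite{steiner}. This can fail even under the hypothesis of Theorem~\ref{thm:main}. Given a proper coloring $\kappa\colon G\to K_N$ and a spanning subgraph $R$ of $K_N$, write $G_R$ for the spanning subgraph of $G$ formed by the edges that $\kappa$ maps into $R$.

\begin{proposition}\label{prop:barrier}
For every $N$ there are a finite graph $G$ with $\chi_f(G)=N$ and a proper coloring $\kappa\colon G\to K_N$ such that $\chi(G_R)\le\lceil\chi_f(R)\rceil$ for every spanning subgraph $R$ of $K_N$.
\end{proposition}

\begin{proof}
Start from $G=K_N$ with the uniform weighting. We treat the graphs $R$ one at a time, maintaining a coloring $\kappa$ and a weighting $w$ with $\alpha(G,w)\le1/N$.

Given $R$, put $c=\lceil\chi_f(R)\rceil$. Define a graph $G^+$ on $V(G)\times[c]$ by joining $(u,i)$ and $(v,j)$ whenever $uv\in E(G)$, unless $i=j$ and $uv\in E(G_R)$. Give $(v,i)$ the color $\kappa(v)$ and the weight $w(v)/c$. The second coordinate is a proper $c$-coloring of $G^+_R$. The colorings obtained at earlier steps pull back to $G^+$.

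Let $I$ be an independent set of $G^+$, and let $X$ be its projection to $V(G)$. Let $X_0$ be the set of isolated vertices of $G[X]$, and put $X_1=X\setminus X_0$. Every edge of $G[X_1]$ lies in $G_R$, and every vertex of $X_1$ has exactly one preimage in $I$. So $I$ has weight at most $w(X_0)+w(X_1)/c$. Since $G[X_1]\to R$, there is a set $Y\subseteq X_1$ that is independent in $G$ and has $w(Y)\ge w(X_1)/c$. The set $X_0\cup Y$ is independent in $G$, so $I$ has weight at most $1/N$.

We may therefore replace $G$ by $G^+$ and continue. At the end we have $N\le\chi_f(G)\le\chi(G)\le N$.
\end{proof}

\end{document}
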